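\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Short Proof of the Odd Spindle Theorem\\ for Multiflows in Series-Parallel Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A supply graph $G$ and a demand graph $H$ form a \emph{cut-sufficient}
pair if, whatever the capacities and demands, the demands can be routed as
soon as no cut is overloaded. Chakrabarti, Fleischer and Weibel proved that
for series-parallel $G$ this happens exactly when $(G,H)$ has no \emph{odd
spindle} as a minor.

We give a short proof of their theorem. It is a single induction that
constructs edge-disjoint paths in Eulerian instances, so it also yields
their integrality theorem and a polynomial-time algorithm. The induction
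rests on Menger's theorem and the recursive construction of series-parallel
graphs. It uses neither linear programming duality nor any earlier
multicommodity routing theorem.

The main new step is a contraction next to a tight cut. It allows us to
route some demand along a path that crosses every minimal cut at most twice.
\end{abstract}

\section{Introduction}

What can prevent a network from carrying a prescribed set of demands? The
obvious obstacle is a cut that is crossed by more demand than capacity. For
one commodity, the max-flow min-cut theorem says that there is no other
obstacle. For several commodities there are others, already in $K_{2,3}$.
Chakrabarti, Fleischer and Weibel~\cite{CFW} showed that in series-parallel
networks they all come from one family of examples, the odd spindles. This
settled a conjecture of Chekuri, Shepherd and Weibel~\cite{CSW}. The purpose
of this paper is to give a short and elementary proof of that result.

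\subsection{Basic Definitions and Background}

Graphs are finite and undirected, and may have parallel edges. A graph is
\emph{series-parallel} if it has no $K_4$ minor. An \emph{instance}
$(G,H,c,D)$ consists of a \emph{supply graph} $G=(V,E)$ with capacities
$c\in\mathbb{R}_+^E$ and a \emph{demand graph} $H=(V,F)$ with demands
$D\in\mathbb{R}_+^F$. A \emph{routing} sends, for each $i\in F$, a total of
$D_i$ units of flow along paths of $G$ between the ends of $i$, so that each
edge $e$ carries at most $c_e$ units altogether. It is \emph{integral} if
every path carries an integer amount.

For $X\subseteq V$, write $\delta_G(X)$ and $\delta_H(X)$ for the sets of
supply and demand edges that leave $X$. The \emph{surplus} of $X$ is
\[
\sigma(X)=c(\delta_G(X))-D(\delta_H(X)).
\]
A routing can exist only if $\sigma(X)\ge0$ for all $X$, which is the
\emph{cut condition}. We call $(G,H)$ \emph{cut-sufficient} if every
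instance on this pair that satisfies the cut condition has a routing. An
instance is \emph{Eulerian} if $c$ and $D$ are integral and all surpluses
are even.

A \emph{minor} of $(G,H)$ is a pair obtained by contracting supply edges and
deleting supply or demand edges; loops and isolated vertices are discarded.
For $p\ge3$, the \emph{$p$-spindle} has supply graph $K_{2,p}$, one demand
edge between the two vertices of degree $p$, and $p$ demand edges forming a
cycle on the other vertices. It is \emph{odd} if $p$ is odd.

\subsection{Our Contributions}

We give new proofs of the main theorem of~\cite{CFW} and of its integral
companion.

\begin{theorem}[Fractional Routing Theorem \cite{CFW}]\label{thm:frac}
Let $G$ be series-parallel. Then $(G,H)$ is cut-sufficient if and only if it
has no odd spindle minor.
\end{theorem}

\begin{theorem}[Integral Routing Theorem \cite{CFW}]\label{thm:int}
Let $G$ be series-parallel and $(G,H)$ cut-sufficient. Every Eulerian
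instance on $(G,H)$ that satisfies the cut condition has an integral
routing, and one can be found in polynomial time.
\end{theorem}

The only earlier proof that we know of is the original one. It applies
complementary slackness to a nonlinear program for the flow-cut gap, and it
imports two routing theorems from~\cite{CSW}, one for $K_{2,m}$ and one for
so-called compliant demands. Its longest part deals with paths that cross a
tight cut three or more times. Integrality is derived afterwards, by a
separate argument in a planar embedding.

We need none of these steps. We work in a minimal Eulerian counterexample,
and choose a demand whose ends lie in a smallest possible piece of the
series-parallel construction. Neither half of that piece contains a demand.
A tight set inside a half therefore behaves like a source of single-commodity
flow, and if it obstructs our demand, part of the graph can be contracted
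(Lemma~\ref{lem:through}). As a result we can route the demand on a path
that crosses each minimal cut at most twice, and triple crossings never have
to be analyzed. The excluded minor enters through one inequality, which is
proved by adding two cut inequalities (Lemma~\ref{lem:spindle}).

Section~\ref{sec:spindle} presents that inequality and two consequences.
Theorem~\ref{thm:frac} is proved in Section~\ref{sec:frac}, and
Section~\ref{sec:int} reads Theorem~\ref{thm:int} off the same proof.

\subsection{Other Related Work}

Several of our ingredients are borrowed. From~\cite{CFW} we take the notions
of bubble and split pair, Lemma~\ref{lem:cycle}, the idea of studying an
innermost demand, and the rounding step of the algorithm. Our
Lemmas~\ref{lem:two} and~\ref{lem:link} are special cases of the result
of~\cite[Section~4.1]{CFW} that a demand covered by bubbles forces an odd
spindle. We prove them directly, without the $K_{2,m}$ theorem. The role of
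odd demand cycles in $K_{2,m}$ was identified in~\cite{CSW}, and the
connectivity statement inside the proof of Lemma~\ref{lem:two} is also found
there. The inequality of Lemma~\ref{lem:spindle} is the usual necessary
condition for routing associated with the metric of $K_{2,k}$; for $k=3$ it
appears in the work of Karzanov~\cite{Karzanov}. Induction on Eulerian
instances, guided by tight cuts, is the method of Okamura and
Seymour~\cite{OS}.

The classical cut-sufficiency theorems are collected
in~\cite[Part~VII]{Schrijver}. More recently, Poremba and
Shepherd~\cite{PS} found a new cut-sufficient planar family by splitting
instances at $2$-vertex-cuts, and Debgupta, Skutella and Warode~\cite{DSW}
gave an excluded-minor characterization for two commodities in directed
graphs.

\section{Definitions and Preliminaries}

Paths, adjacency and connectivity always refer to the supply graph. A set
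$X\subseteq V$ is \emph{tight} if $\sigma(X)=0$. The set $X$ and its cut are
\emph{central} if $G[X]$ and $G-X$ are nonempty and connected. We write
$P[x,y]$ for the subpath of a path $P$ between $x$ and $y$.

We use Menger's theorem in two standard forms
(see~\cite[Chapter~9]{Schrijver}).
\begin{itemize}
\item[(M1)] Let $s,t,u$ be distinct vertices. If no $s$--$t$ path passes
through $u$, then some vertex $a\ne u$ lies on every path from $u$ to
$\{s,t\}$.
\item[(M2)] Let tokens be placed on vertices other than $a$. If every vertex
set avoiding $a$ is left by at least as many edges as it holds tokens, then
there are edge-disjoint paths to $a$, one from each token.
\end{itemize}

\subsection{Facts about the Surplus}

For disjoint $A,B\subseteq V$, let $\sigma(A,B)$ be the capacity between $A$
and $B$ minus the demand between them. Counting each edge on both sides
gives, for all $A,B\subseteq V$,
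\begin{equation}\label{eq:uncross}
\sigma(A\cup B)+\sigma(A\cap B)=\sigma(A)+\sigma(B)-2\sigma(A\setminus B,B\setminus A).
\end{equation}
The next fact is also standard. It allows edges of capacity zero.

\begin{lemma}\label{lem:central}
If $G$ is connected and every central set has nonnegative surplus, then the
cut condition holds.
\end{lemma}
\begin{proof}
Any cut $\delta_G(X)$ is a disjoint union of minimal cuts $\delta_G(X_j)$,
and these are central. A path joining the ends of a demand in $\delta_H(X)$
has an odd number of edges in $\delta_G(X)$, hence in some $\delta_G(X_j)$.
That demand then lies in $\delta_H(X_j)$. Thus
$\sigma(X)\ge\sum_j\sigma(X_j)\ge0$.
\end{proof}

\subsection{Properties of Series-Parallel Graphs}

An \emph{$(s,t)$-network}, with distinct \emph{terminals} $s$ and $t$, is a
graph of one of three kinds: a single edge $st$; the \emph{parallel
composition} of two $(s,t)$-networks that share only $s$ and $t$; or the
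\emph{series composition} of an $(s,m)$-network and an $(m,t)$-network that
share only $m$. By induction, every edge of an $(s,t)$-network lies on an
$s$--$t$ path.

Fix a construction of a network. The networks that occur in it, including
the whole graph, are its \emph{pieces}. The \emph{interior} of a piece
consists of its vertices other than its two terminals. Every edge at an
interior vertex belongs to the piece.

Two distinct vertices $s,t$ form a \emph{split pair} of $G$ if the graph
$G+st$, with one new edge, is series-parallel. We use the classical
structure theorem for series-parallel graphs.

\begin{theorem}[Duffin \cite{Duffin}; see also \cite{Eppstein}]\label{thm:duffin}
Every network is series-parallel. If $G$ is biconnected and $s,t$ form a
split pair, then $G$ is an $(s,t)$-network.
\end{theorem}

In a series-parallel graph, the ends of an edge form a split pair. So do the
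terminals of any piece of a network, because adding an edge in parallel with
the piece gives another network.

\begin{lemma}\label{lem:cycle}
In a series-parallel graph, a cycle crosses each central cut at most twice.
So does a path whose ends form a split pair.
\end{lemma}
\begin{proof}
Suppose that a cycle $C$ meets a central set $X$ in two or more maximal
arcs. Take a shortest path $R$ in $G[X]$ between two different such arcs.
Removing the ends of $R$ from $C$ leaves two paths, each with a vertex
outside $X$. Take a shortest path $R'$ in $G-X$ between these two. Then
$C\cup R\cup R'$ is a subdivision of $K_4$, which is impossible. For a path
whose ends $s,t$ form a split pair, apply the first statement in $G+st$.
\end{proof}

\section{The Spindle Inequality and Consequences}\label{sec:spindle}

In this section $G$ is biconnected and series-parallel, $(G,H)$ has no odd
spindle minor, all demands are positive, and the cut condition holds.

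\subsection{The Inequality}

A \emph{frame} of a graph is a partition $(S,T,W_1,\dots,W_k)$ of its
vertices into connected sets, such that each $W_i$ is adjacent to $S$, to
$T$, and to no other $W_j$.

\begin{lemma}\label{lem:spindle}
Every frame of $G$ satisfies
\[
\mu:=2\sigma(S,T)+\sum_{i=1}^k\sigma(W_i)\ \ge\ 0.
\]
\end{lemma}
\begin{proof}
If no demand joins $S$ to $T$, every term is nonnegative. Otherwise,
consider the graph on $W_1,\dots,W_k$ in which two sets are joined when a
demand runs between them. An odd cycle in it would give an odd spindle after
contracting the parts of the frame. So this graph is bipartite. Let $A$ and
$B$ be the unions of its two color classes. Then
\[
\mu=\sigma(S\cup A)+\sigma(S\cup B)\ge0.
\]
Indeed, both sides of the equality count a supply or demand edge twice if it
joins $S$ to $T$ or $A$ to $B$, and once if it joins $S\cup T$ to $A\cup B$.
No other edge joins two different parts.
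\end{proof}

\subsection{Implications for Bubbles}

Fix a demand $uv$. As in~\cite{CFW}, a \emph{bubble} is a tight central set
that avoids both $u$ and $v$. We call a vertex or a path \emph{free} if it
meets no bubble. In particular, $u$ and $v$ are free.

\begin{lemma}\label{lem:two}
Let $s,t$ form a split pair, with $u$ and $v$ in different components of
$G-\{s,t\}$. Then $s$ or $t$ is free.
\end{lemma}
\begin{proof}
Suppose that $X\ni s$ and $Y\ni t$ are bubbles. As $G-X$ is connected and
contains $u$ and $v$, we have $t\notin X$. Likewise $s\notin Y$. By
Lemma~\ref{lem:cycle}, every $s$--$t$ path crosses each of the two cuts
exactly once. It therefore consists of an initial segment in
$S=X\setminus Y$, a possibly empty middle segment, and a final segment in
$T=Y\setminus X$. The middle segment lies either inside $X\cap Y$ or outside
$X\cup Y$.

Every edge lies on an $s$--$t$ path, by Theorem~\ref{thm:duffin}. Hence $S$
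and $T$ are connected, and each component $W_i$ of $G-(S\cup T)$ is adjacent
to both. Moreover, each $W_i$ is of one of two types: inside $X\cap Y$ or
outside $X\cup Y$. These sets form a frame.

The sums $\mu$ and $\sigma(X)+\sigma(Y)$ count every supply or demand edge
equally often, with one exception. An edge between two different $W_i$ of
the same type is counted twice in $\mu$ and not at all in
$\sigma(X)+\sigma(Y)$. All such edges are demands, and $uv$ is one of them.
So $\mu<\sigma(X)+\sigma(Y)=0$, contrary to Lemma~\ref{lem:spindle}.
\end{proof}

\begin{lemma}\label{lem:link}
Let $s,t$ form a split pair. If free paths join $u$ to $s$ and $v$ to $t$,
then a free path joins $s$ to $t$.
\end{lemma}
\begin{proof}
View $G$ as an $(s,t)$-network. Call a piece \emph{blocked} if its terminals
$x,y$ are free but it contains no free $x$--$y$ path. We show by induction
that a blocked piece $M$ has a frame in which $x\in S$, $y\in T$, the sets
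$S$ and $T$ are nonadjacent, and every $W_i$ is a bubble.

A single edge is never blocked. If $M$ is a parallel composition, both
halves are blocked, and we combine their frames by uniting the two sets $S$
and the two sets $T$. If $M$ is a series composition at a free vertex $m$,
one half is blocked. We take its frame and add the other half to the part
containing $m$. Finally, let $M$ be a series composition at a vertex $m$
that lies in a bubble $W$. As $W$ is connected and avoids $x$ and $y$, it
lies in the interior of $M$. As $G-W$ is connected, every component of $M-W$
contains $x$ or $y$. Since $m\in W$, there are exactly two components,
$S\ni x$ and $T\ni y$, and $(S,T,W)$ is the required frame.

If the lemma fails, then $G$ is blocked. In its frame, the two given free
paths force $u\in S$ and $v\in T$. Thus $\mu=2\sigma(S,T)<0$, contrary to
Lemma~\ref{lem:spindle}.
\end{proof}

\section{Proof of the Fractional Routing Theorem}\label{sec:frac}

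We begin with the easy ``only if'' direction, following~\cite{CSW}. Give
every edge of an odd $p$-spindle weight $1$. A cut separating the two
vertices of degree $p$ has capacity $p$, and demand at most $1+(p-1)$
because the demand cycle is odd. Any other cut has a side $X$ consisting of
vertices of degree $2$, so it has capacity $2|X|$ and demand at most $2|X|$.
Thus the cut condition holds. There is no routing, since the $p+1$ demands
each need two units of capacity and only $2p$ units exist.

If $(G,H)$ has this spindle as a minor, extend the weights by giving deleted
edges weight $0$ and contracted edges capacity $p+1$. A cut containing a
contracted edge can carry the entire demand, and every other cut has the
surplus of a cut of the spindle. A routing would induce a routing of the
spindle. So $(G,H)$ is not cut-sufficient.

For the ``if'' direction we prove the following statement.

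\begin{theorem}\label{thm:euler}
Let $G$ be series-parallel and let $(G,H)$ have no odd spindle minor. Every
Eulerian instance on $(G,H)$ that satisfies the cut condition has an
integral routing.
\end{theorem}

This suffices. The vectors $(c,D)\ge0$ that satisfy the cut condition form a
rational polyhedral cone. Each is therefore a nonnegative combination of
vectors in the cone with even integer entries, and the same combination of
their routings routes it.

To prove Theorem~\ref{thm:euler}, replace each supply or demand edge of
weight $r$ by $r$ parallel edges of weight $1$. This creates no $K_4$ or odd
spindle minor. An integral routing is now a family of edge-disjoint paths,
one for each demand. Take a counterexample of this form with $|V|+|E|$
minimum. It has at least one demand. Note that contracting a connected set
of vertices preserves all the hypotheses.

No demand is parallel to a supply edge, since deleting both would change no
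surplus and give a smaller counterexample. The graph $G$ is connected, since
no demand joins two components and we could route each component separately.
Suppose that $G$ is the union of two smaller connected graphs that share
only a vertex $w$. Contract each of them in turn, and route the two
resulting instances. Joining the paths at $w$ routes the original instance,
a contradiction. Hence $G$ is biconnected, and Section~\ref{sec:spindle}
applies. By Theorem~\ref{thm:duffin} we may fix a construction of $G$ as a
network.

\subsection{Leaving a piece that contains no demand}

We say that a piece \emph{contains} a demand if both ends of the demand are
vertices of the piece, terminals included. Bubbles and free paths below
refer to the demand named $uv$.

\begin{lemma}\label{lem:through}
Let $M$ be a piece that contains no demand, and let $uv$ be a demand with
$u$ in the interior of $M$. Then $M$ has a path $L$ through $u$ between its
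terminals, such that $L[u,s]$ is free for each free terminal $s$ of $M$.
\end{lemma}
\begin{proof}
For $A,B\subseteq V(M)$ we have $\sigma(A\setminus B,B\setminus A)\ge0$. So
by~\eqref{eq:uncross} and the cut condition, a union of tight subsets of
$V(M)$ is tight. Let $Z$ be the largest tight subset of the interior of $M$
that avoids $u$; it may be empty.

Suppose first that $M-Z$ has a path $L$ through $u$ between the terminals
$s,t$ of $M$. Let $s$ be free, and suppose that a bubble $B$ meets $L[u,s]$.
Then $B\not\subseteq Z$, so $B$ is not contained in the interior of $M$.
Being connected, $B$ contains a terminal, which must be $t$. On its way from
$s$ to $t$, the path $L$ thus enters $B$, leaves it to visit $u$, and enters
it again. This contradicts Lemma~\ref{lem:cycle}, so $L$ is as required.

Suppose now that there is no such path. We will route the whole instance, a
contradiction. By (M1), some vertex $a\ne u$ of $M-Z$ lies on every path in
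$M-Z$ from $u$ to a terminal. Let $U$ be the vertex set of the component of
$M-Z-a$ that contains $u$. It lies in the interior of $M$, so every supply
edge leaving $U$ ends in $Z\cup\{a\}$.

For each demand with an end in $U$, and for each supply edge between $U$ and
$Z$, put a token on its end in $U$. For $W\subseteq U$, let $\tau(W)$ be the
number of tokens on $W$, and let $d(W)$ be the number of edges of
$G[U\cup\{a\}]$ that leave $W$. Since $M$ contains no demand,
\[
0\le\sigma(Z\cup W)=\sigma(Z)+d(W)-\tau(W)=d(W)-\tau(W).
\]
By (M2), $G[U\cup\{a\}]$ has edge-disjoint paths from the tokens to $a$. As
$u$ holds a token, $U\cup\{a\}$ is connected. Contract this set, and route
the smaller instance by minimality.

The set $Z$ is still tight. Hence the path of each demand in $\delta_H(Z)$
uses exactly one edge of $\delta_G(Z)$, and the other paths use none. Undo
the contraction, and recall that each uncontracted edge at $U$ lies in
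$\delta_G(Z)$. Only two kinds of path need repair.
\begin{itemize}
\item The demand has an end in $U$. Its other end is outside $M$, so its
path uses no edge of $\delta_G(Z)$ and now starts at $a$. Prefix the path of
the demand's token.
\item The path uses an edge $e$ between $Z$ and $U$. Its demand has one end
in $Z$ and hence the other outside $M$. So the path passed through the
contracted vertex. Its other edge there is not in $\delta_G(Z)$, and is
therefore incident with $a$. Insert the path of the token of $e$.
\end{itemize}
No token is used twice, so the repaired paths are edge-disjoint.
\end{proof}

\subsection{Identifying a demand that can be routed}

Choose a minimal piece $N$ that contains a demand, say $uv$. It is not a
single edge, because no demand is parallel to a supply edge. So $N$ is
composed of two pieces that contain no demand. One of them, $M_u$, has $u$
as a vertex but not $v$. The other, $M_v$, has $v$ but not $u$. Let $K$ be
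the set of their terminals, of which there are two or three. Any two
vertices of $K$ are the terminals of $M_u$, $M_v$ or $N$, so they form a
split pair.

\begin{lemma}\label{lem:path}
There is a free $u$--$v$ path that crosses each central cut at most twice.
\end{lemma}
\begin{proof}
If $u$ is in the interior of $M_u$, let $L_u$ be the path given by
Lemma~\ref{lem:through}. Its ends separate $u$ from $v$, so one of them is
free by Lemma~\ref{lem:two}. If $u$ is a terminal of $M_u$, let $L_u$ be the
one-vertex path $u$. In both cases the ends of $L_u$ lie in $K$, at least
one end is free, and the subpath from $u$ to any free end is free. Define
$L_v$ in the same way.

A free end of $L_u$ and a free end of $L_v$ are joined by a free path:
trivially if they coincide, and by Lemma~\ref{lem:link} otherwise. Let $Q$
be a minimal subpath of it that joins an end $x$ of $L_u$ to an end $y$ of
$L_v$. Then
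\[
P=L_u[u,x]\cup Q\cup L_v[y,v]
\]
meets no bubble (see Figure~\ref{fig:path}).

By minimality, $Q$ contains no end of $L_u$ other than $x$. If $L_u$ has
more than one vertex, then $Q$ contains only one terminal of $M_u$ and has
both ends in $K$, so it avoids the interior of $M_u$. In either case $Q$
meets $L_u$ only in $x$. Likewise it meets $L_v$ only in $y$. The paths
$L_u$ and $L_v$ can share only ends. Hence $L_u\cup Q\cup L_v$ is a cycle,
or a path between two vertices of $K$. By Lemma~\ref{lem:cycle} it crosses
each central cut at most twice, and so does its subpath $P$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
\node[dot,label=left:{$u$}] (u) at (0,0) {};
\node[dot,label=right:{$v$}] (v) at (3,0) {};
\node[dot] (m) at (1.5,0.9) {};
\node[dot,label=below:{$x=y$}] (x) at (1.5,-0.9) {};
\draw (u) -- node[above left] {$L_u$} (m) -- node[above right] {$L_v$} (v);
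\draw[line width=1.8pt] (u) -- (x) -- (v);
\begin{scope}[xshift=6cm]
\node[dot,label=left:{$u$}] (u2) at (0,0) {};
\node[dot,label=right:{$v$}] (v2) at (3.6,0) {};
\node[dot] (m2) at (1.8,0.9) {};
\node[dot,label=below:{$x$}] (x2) at (0.8,-0.9) {};
\node[dot,label=below:{$y$}] (y2) at (2.8,-0.9) {};
\draw (u2) -- node[above left] {$L_u$} (m2) -- node[above right] {$L_v$} (v2);
\draw[line width=1.8pt] (u2) -- (x2) -- node[above] {$Q$} (y2) -- (v2);
\end{scope}
\end{tikzpicture}
\caption{Two shapes of $L_u\cup Q\cup L_v$, for a parallel composition
(left) and a series composition (right). Lines stand for paths, and $P$ is
bold.}\label{fig:path}
\end{figure}

Let $P$ be the path of Lemma~\ref{lem:path}. Delete the edges of $P$ and the
demand $uv$. Together they form a cycle, so all surpluses remain even.
Consider a central cut of $G$. If $P$ crosses it at most once, its surplus
does not change. If $P$ crosses it twice, its surplus drops by $2$. In that
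case the side avoiding $u$ and $v$ meets the free path $P$, so it was not
tight, and its surplus was at least $2$. By Lemma~\ref{lem:central}, applied
to $G$ with capacity zero on the edges of $P$, the cut condition still
holds.

By minimality the smaller instance has an integral routing. Adding $P$ to it
routes our counterexample. This contradiction proves
Theorem~\ref{thm:euler}, and with it Theorem~\ref{thm:frac}.\qed

\section{Integral Routing in Polynomial Time}\label{sec:int}

A cut-sufficient pair has no odd spindle minor, so the existence statement
of Theorem~\ref{thm:int} follows from Theorem~\ref{thm:euler}. It remains to
check that the proof can be carried out in polynomial time.

We first make the numbers small, as in~\cite{CFW}. Compute a fractional
routing by linear programming, decompose the flow of each demand into at
most $|E|$ paths, and route the integer part of the flow on each path. The
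remaining instance is Eulerian and routable, and has total demand
$\Delta\le|E||F|$. Lower each capacity above $\Delta+1$ to $\Delta$ or
$\Delta+1$, keeping its parity. The instance is still Eulerian and routable,
and its version with unit edges has polynomial size.

Now follow the induction. After the initial reductions, compute a
construction of $G$ as a network~\cite{Eppstein} and find $N$ and $uv$. On
subsets $X$ of a piece that contains no demand we have
$\sigma(X)=|\delta_G(X)|-\sum_{x\in X}\deg_H(x)$. The set $Z$ in
Lemma~\ref{lem:through} is the largest minimizer of this function among
interior sets avoiding $u$, so a minimum cut computation finds it. Maximum
flow computations then give either a contraction, together with the token
paths that undo it, or both paths $L_u$ and $L_v$.

In the latter case we still need $Q$. Compute a fractional routing of the
current instance, and take a path that carries positive flow for $uv$. This
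path is free, because the demands crossing a tight cut use up its capacity.
It contains an end of $L_u$ and an end of $L_v$, and a minimal subpath
between such ends serves as $Q$.

Apart from discarding isolated vertices, each step either removes supply
edges or divides them between two smaller instances. So there are
polynomially many steps, and Theorem~\ref{thm:int} follows.\qed

\section{Discussion}

The two excluded minors have separate roles in the proof. Odd spindles
appear only in Lemma~\ref{lem:spindle}, whose proof is valid for any supply
graph. Excluding $K_4$ provides the pieces and the bound of
Lemma~\ref{lem:cycle}. That bound is also the reason why integrality costs
nothing extra: routing $P$ lowers the surplus of a central cut by at most
$2$, and in an Eulerian instance every cut that is not tight can afford
this.

Chakrabarti, Fleischer and Weibel~\cite{CFW} conjectured that for planar
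supply graphs there is just one further minimal obstruction. Our argument
does not address that conjecture, since Lemma~\ref{lem:cycle} already fails
in $K_4$.

\end{document}
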